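\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\mathfrak e}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Theta series on cones]{Modular completions of theta series on cones, and the rank of unimodal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Jennings-Shaffer, Mahlburg, and Rhoades asked for generalized quantum modular properties of the fixed-rank generating functions of strongly unimodal sequences, and of the $q$-series underlying Zwegers' mock Maass theta functions. We give an answer in arbitrary rank and signature. The modular translates of a theta series on a rational cone with non-degenerate facets converge at every irrational point of the boundary of the modular group. The limits form an exactly modular completion with one real auxiliary variable. In rank two we also treat cones with irrational edges, almost everywhere. We obtain radial expansions that are uniform over all roots of unity, as well as limit laws. For unimodal sequences the completion is continuous and has level one, and the quantum values lie along one explicit closed curve after normalization.
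\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A theta series usually loses its modularity when the summation is restricted to a cone. In this paper we describe a form of modularity that survives, whatever the signature of the quadratic form. Throughout, $e(x):=e^{2\pi ix}$, $\tau=u+iv\in\HH$, and $q:=e(\tau)$.

\subsection{History}

Let $u(m,n)$ count the strongly unimodal sequences of size $n$ and rank $m$, and put $U_m:=\sum_nu(m,n)q^n$. Bringmann, Jennings-Shaffer, Mahlburg, and Rhoades \cite{BJMR} showed that for $m\ge0$ the series $V_m:=(q;q)_\infty U_m$ is
\begin{equation}\label{E:Vm}
V_m(\tau)=(-1)^m\sum_{n_1>2m,\ n_2>0}\chi(n_1n_2)\,q^{R(n)},\qquad R(n):=\frac{(n_1+n_2)(n_1+3n_2)}8,
\end{equation}
where $\chi$ is the non-trivial character modulo $4$. Series of this shape go back to Andrews, Dyson, and Hickerson \cite{ADH}, whose example Cohen \cite{Co} identified with a Maass form. Zwegers \cite{Zw2} attached a pair $\Phi^\pm$ of such series, a Laplace eigenfunction $\Phi$, and a modular function $\widehat\Phi$ to an indefinite binary form and two real directions. If $\Phi=\widehat\Phi$, then $\Phi^\pm$ give quantum modular forms in the sense of Zagier \cite{Za}; see \cite{BN2}. This equality is exceptional, and it fails for $V_m$. The paper \cite{BJMR} therefore ends by asking for generalized quantum modular properties, first of $U_m$, and then of $\Phi^\pm$ whenever $\Phi\ne\widehat\Phi$.

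Completions are known for two neighboring classes. Mock theta functions become modular after adding an integral with endpoint $-\overline\tau$ \cite{Zw1}. False theta functions of positive definite lattices have completions that depend on a second variable in $\HH$, by work of Bringmann and Nazaroglu \cite{BN1} and its extension to higher depth \cite{BKMN}. For $\Phi^\pm$, Bringmann, Craig, and Nazaroglu \cite{BCN} used integral representations of the error to modularity in the Circle Method. Murakami \cite{Mu} proved transformation formulas for broad classes of false and indefinite theta functions. Our aim is different from such formulas: we determine the limiting behavior of the entire modular orbit.

\subsection{Modular completions}

Let $Q$ be a non-degenerate integer-valued quadratic form on $L:=\Z^r$ of signature $(r_+,r_-)$. Put $B(x,y):=Q(x+y)-Q(x)-Q(y)$, and let $L^*$ be the dual lattice. Let $g_1,\dots,g_r$ be a basis of $\R^r$ such that $Q>0$ on $C\setminus\{0\}$, where $C:=\sum_j\R_{\ge0}\,g_j$. We call $C$ \emph{regular} if the $g_j$ lie in $L$ and $Q$ is non-degenerate on the span of any $r-1$ of them. The second condition is automatic if $r\le2$ or if $Q$ is positive definite.

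Fix a sign $\sigma$ and a homogeneous polynomial $p$ of degree $\ell$. For $x=\sum_jt_jg_j$ put
\[
\kappa(x):=\prod_j\frac{1+\sgn t_j}2+\sigma\prod_j\frac{1-\sgn t_j}2,
\]
and define
\[
\Theta(\tau):=\sum_{n\in L^*}\kappa(n)p(n)q^{Q(n)}\ee_n,\qquad k:=\frac r2+\ell,\qquad(-1)^\delta:=\sigma(-1)^{r_-}.
\]
Here $\ee_n$ is the basis vector of $\C[L^*/L]$ belonging to $n+L$. Zwegers' series $\Phi^\pm$ with rational characteristics are linear combinations of components of such series, with $r=2$, $p=1$, and $\sigma=1$.

Let $\rho$ be the (unitary) Weil representation of $L$, normalized as in \cite[Section 1.1]{Br}, with matrices lifted by the principal square root. For $\gamma=\mat abcd\in\SL_2(\Z)$ we write
\[
(F|\gamma)(\tau):=(c\tau+d)^{-k}\rho(\gamma)^{-1}F(\gamma\tau),\qquad w_\gamma:=\gamma^{-1}\infty=-\frac dc.
\]
This is an action of $\SL_2(\Z)$. We call a function on $\R$ \emph{tame} if it is continuous at every irrational number and has one-sided limits at every rational number.

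\begin{theorem}\label{T:main}
If $C$ is regular, then there is a unique function $\widehat\Theta:\HH\times\R\to\C[L^*/L]$ with the following properties.
\begin{enumerate}
\item We have $\widehat\Theta(\tau,w_\gamma)=(\Theta|\gamma)(\tau)$ for all $\gamma$ with $c>0$.
\item The function $\widehat\Theta(\tau,w)$ is locally bounded and holomorphic in $\tau$. It is tame in $w$, locally uniformly in $\tau$.
\item For $M=\mat abcd\in\SL_2(\Z)$ and $cw+d\ne0$,
\begin{equation}\label{E:law}
\widehat\Theta(M\tau,Mw)=\sgn(cw+d)^\delta(c\tau+d)^k\rho(M)\widehat\Theta(\tau,w).
\end{equation}
\item If $r=2$ and $p=1$, then $\lim_{w\to-\infty}\widehat\Theta(\tau,w)=\Theta(\tau)+\lambda\ee_0$ for a constant $\lambda$.
\end{enumerate}
\end{theorem}

The substance of the theorem is (2). The translates of a modular form all coincide. Those of $\Theta$ need not, but \emph{they converge whenever $c>0$ and $\gamma^{-1}\infty$ tends to an irrational number}, with no Diophantine condition. An explicit series for $\widehat\Theta$ is given in \eqref{E:hat}.

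The directions in Zwegers' construction are arbitrary real ones. The next result covers all of them.

\begin{theorem}\label{T:real}
Let $r=2$ and $p=1$, and allow arbitrary real $g_1,g_2$. For $w\notin\Q$ choose $\gamma_j\in\SL_2(\Z)$, with positive lower left entry, such that $w_{\gamma_j}$ is the $j$-th convergent of $w$. Then, for almost every $w$, the functions $\Theta|\gamma_j$ converge locally uniformly on $\HH$. The limits $\widehat\Theta(\tau,w)$ satisfy \eqref{E:law}.
\end{theorem}

\subsection{Behavior at roots of unity}

Euler--Maclaurin summation expands $\Theta$ at one fixed root of unity. We obtain a single expansion that is valid at all of them.

\begin{theorem}\label{T:radial}
If $C$ is regular, then there are bounded tame functions $\Psi_j:\R\to\C[L^*/L]$ such that, for each $N\in\N$,
\[
\Theta\left(\frac ac+\frac{it}{c^2}\right)=c^k\rho(\gamma)\Bigg(\sum_{-r-\ell\le j<N}\Psi_j\left(-\frac dc\right)t^{\frac j2}+O\left(t^{\frac N2}\right)\Bigg),
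\]
uniformly for $0<t\le1$ and all $\gamma=\mat abcd\in\SL_2(\Z)$ with $c>0$.
\end{theorem}

As usual, $\Theta(a/c)$ denotes the constant term of the radial expansion.

\begin{corollary}\label{C:laws}
Suppose that $C$ is regular, and let $x=a/c$ be in lowest terms with $c>0$.
\begin{enumerate}
\item We have $\Theta(x)\ll c^k$.
\item Fix $M=\mat **{c_0}{d_0}\in\SL_2(\Z)$, and let $x$ range over a compact set on which $c_0x+d_0>0$. Then, as $c\to\infty$,
\[
\Theta(x)-(c_0x+d_0)^{-k}\rho(M)^{-1}\Theta(Mx)=o\left(c^k\right).
\]
\item Fix $\varepsilon>0$, and choose $a$ uniformly among the integers prime to $c$ in an interval of length at least $c^{1/2+\varepsilon}$. As $c\to\infty$, the law of $c^{-k}\|\Theta(a/c)\|$ tends to that of $\|\Psi_0\|$ on $[0,1]$.
\item For $u$ uniform in $[0,1]$, the law of $v^{k/2}\|\Theta(u+iv)\|$ converges as $v\to0^+$.
\end{enumerate}
\end{corollary}

\subsection{Strongly unimodal sequences}

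For \eqref{E:Vm} both the multiplier and the jumps disappear. Define
\[
\Psi(x):=\frac1{\pi^2}\lim_{K\to\infty}\sum_{0<|n_1|,|n_2|\le K}\frac{\chi(n_1n_2)}{n_1n_2}\,e(R(n)x).
\]

\begin{theorem}\label{T:V}
There is a continuous function $\widehat V:\HH\times\R\to\C$, holomorphic in the first variable, such that $\widehat V(\tau,w)\to V_0(\tau)$ as $w\to-\infty$, and
\[
\widehat V(M\tau,Mw)=\sgn(cw+d)(c\tau+d)\widehat V(\tau,w)
\]
for all $M=\mat abcd\in\SL_2(\Z)$ with $cw+d\ne0$. Moreover, the following hold for each $m\ge0$, where $\gamma=\mat abcd\in\SL_2(\Z)$ has $c>0$.
\begin{enumerate}
\item If $w_\gamma\to w\notin\Q$, then $(c\tau+d)^{-1}V_m(\gamma\tau)\to(-1)^m\widehat V(\tau,w)$.
\item The function $\Psi$ is continuous and has period one. All radial limits of $V_m$ at rational points exist, and
\[
V_0\left(\frac ac\right)=c\,\Psi\left(\frac dc\right),\qquad V_m\left(\frac ac\right)=(-1)^mc\,\Psi\left(\frac dc\right)+O_m\left(\sqrt c\log2c\right).
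\]
\item We have $V_m(a/c)\ne0$ whenever $c$ is sufficiently large.
\end{enumerate}
\end{theorem}

Thus $\widehat V(\tau,w)/\eta(\tau)$ is a completion of $q^{-1/24}U_0$ of weight $\frac12$, where $\eta$ is Dedekind's function. By \cite{BJMR}, $U_0$ is the generating function of $\mathrm{ospt}(n)$.

\begin{remarks}
{\it 1.} The value $\Psi(0)=\frac14$ is the constant in the relation $\mathrm{ospt}(n)\sim\frac14p(n)$, where $p(n)$ is the partition function.

{\it 2.} Bettin and Drappeau \cite{BD} found that quantum modular forms of positive weight are governed by a function of $d/c$, assuming regularity of the error to modularity. We need no information on that error. Limit laws for one-dimensional theta sums and incomplete Gauss sums were proved by Marklof \cite{Ma} and by Demirci Akarsu and Marklof \cite{DM}. Our use of horocycles and of Poisson summation follows them.

{\it 3.} The estimate in Section \ref{S:Weyl} is a multi-parameter version of results of Arkhipov and Oskolkov \cite{AO,Os}. For double series see also Kim and Song \cite{KS}. Some hypothesis on the phase is needed there, by an example of Garaev \cite{Ga}.
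\end{remarks}

The paper is organized as follows. Section \ref{S:Weyl} treats certain conditionally convergent Weyl series. In Section \ref{S:main} we write $\Theta|\gamma$ as such a series and prove Theorem \ref{T:main}. Section \ref{S:real} deals with irrational cones, Section \ref{S:radial} with roots of unity, and Section \ref{S:V} with unimodal sequences. Section \ref{S:end} lists what remains open.

\section{Multiple Weyl series}\label{S:Weyl}

In this section $P$ is a quadratic form in $r$ variables with rational coefficients, in which every square $\nu_j^2$ has a non-zero coefficient. Implied constants may depend on $P$. We write $|\nu|$ for the maximum norm and, for real $x$, $\|x\|$ for the distance to $\Z$. For a box $I=I_1\times\dots\times I_r\subset\R^r$ put
\[
\widehat I(\nu):=\int_Ie(\nu\cdot t)\,dt,\qquad S_K(w;I):=\sum_{\nu\in\Z^r,\ |\nu|\le K}\widehat I(\nu)e(P(\nu)w).
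\]
For $K\ge1$ let $a/c$ be the last convergent of $w$ with $c\le K$, and set
\[
\beta:=w-\frac ac,\qquad H=H(K,w):=c\left(1+K^2|\beta|\right).
\]

\begin{proposition}\label{P:tail}
Uniformly for $w\in\R$, $1\le K\le K'$, and boxes $I$ with sides of length at most one,
\[
S_{K'}(w;I)-S_K(w;I)\ll H(K,w)^{-\frac13}.
\]
\end{proposition}

Summing trivially over $r-1$ of the variables would lose powers of $\log K$. We cannot afford this, since $H$ may be arbitrarily small compared with $K$. The next lemma replaces $\log K$ by $\log 2H$.

\begin{lemma}\label{L:avg}
Let $J$ be an interval of length at most one. Let $H\ge1$, $K_0\le K'$, and $c_1\in\N$ with $c_1\ll H$. If $F$ is a function on $(\Z/c_1\Z)\times[-K',K']$ that is $C^1$ in the second variable $x$, then
\[
\sum_{|\nu|\le K_0}\widehat J(\nu)F(\nu,\nu)\ll\log(2H)\sup|F|+\frac{K'}H\sup|\partial_xF|.
\]
\end{lemma}

\begin{proof}
Since $|\widehat J(\nu)|\le\min(1,|\nu|^{-1})$, the terms with $|\nu|\le c_1$ or $|\nu|>K'/H$ contribute $\ll\log(2H)\sup|F|$. The remaining range is $c_1<|\nu|\le K_1$ for some $K_1\le K'/H$. There we replace $F(\nu,\nu)$ by $F(\nu,0)$, at a cost $\ll(K'/H)\sup|\partial_xF|$. It then suffices to show that, for $b\in\R$ and $0\le h<c_1$,
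\[
\sum_{\substack{c_1<|\nu|\le K_1\\ \nu\equiv h\ (\mathrm{mod}\ c_1)}}\frac{e(b\nu)}\nu\ll\frac1{c_1}.
\]
Write $\nu=h+c_1j$, so that $\nu^{-1}=(c_1j)^{-1}+O(c_1^{-1}j^{-2})$. Apart from $O(1)$ terms, the range of $j$ is symmetric about zero. The claim follows because the partial sums of $\sum_j\sin(jx)/j$ are uniformly bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tail}]
Let $c'$ be the next denominator of $w$, with $c'=\infty$ if $\beta=0$. Then $|\beta|\le1/(cc')$, and so $H\le2K\le2c'$. The denominators of $w$ grow at least geometrically, so we may assume that $K'\le c'$. We cut $[K,K']$ at $|\beta|^{-1/2}$, and dyadically beyond that point, where $H$ grows geometrically. This leaves two cases:
\[
\text{(i)}\quad K'^2|\beta|\le1,\qquad\qquad\text{(ii)}\quad K^2|\beta|\ge1\ \text{ and }\ K'\le2K.
\]
In both cases $K'^2|\beta|\le4H$.

Enlarging the range of one variable at a time, we write $S_{K'}-S_K$ as a sum of $r$ pieces. After renumbering, each piece is taken over $K<|\nu_1|\le K'$ and $|\nu_j|\le K_j$ for $j\ge2$, where $K_j\in\{K,K'\}$. Write $P(\nu_1,x)=P_1\nu_1^2+\nu_1l(x)+P(0,x)$. Choose $N\in\N$ such that $NP$ has integer coefficients, and put $c_1:=Nc$.

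We first show that, uniformly for real $\theta$,
\begin{equation}\label{E:one}
\mathcal T(\theta):=\sum_{K<|\nu|\le K'}\widehat{I_1}(\nu)e\left(P_1w\nu^2+\theta\nu\right)\ll H^{-\frac12}\log2H.
\end{equation}
Because of the uniformity in $\theta$, we may replace $\widehat{I_1}(\nu)$ by $1/\nu$.

In case (i) we have $c\le H\le2c$. The factor $e(P_1\beta\nu^2)$ is even and has bounded variation, so partial summation removes it. Expand $e(P_1a\nu^2/c)$ in additive characters modulo $c_1$. The coefficients are normalized Gauss sums, and they are $\ll c^{-1/2}$ since $P_1\ne0$. For every $K''$,
\[
\sum_{j\ (\mathrm{mod}\ c_1)}\Bigg|\sum_{K<|\nu|\le K''}\frac{e((\theta+j/c_1)\nu)}\nu\Bigg|\ll\sum_{j\ (\mathrm{mod}\ c_1)}\min\left(1,\frac1{K\|\theta+j/c_1\|}\right)\ll\log2c,
\]
because $K\ge c$. This gives \eqref{E:one}.

In case (ii), split the range into $O(1)$ intervals of length at most $K/(4N|P_1|)$. Let $\Sigma$ be the sum of $e(P_1w\nu^2+\theta\nu)$ over any subinterval of one of them. Weyl differencing and the inequality $\|Nx\|\le N\|x\|$ give
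\[
|\Sigma|^2\ll\sum_{|h|\le K/2}\min\left(K,\|hw\|^{-1}\right).
\]
Here $|h\beta|\le1/(2c)$. If $c\nmid h$, then $\|hw\|\ge\frac12\|ha/c\|$, and these terms contribute $\ll K\log2c$. If $c\mid h$, then $\|hw\|=|h\beta|$, and these terms contribute $\ll K+(c|\beta|)^{-1}\log(2K^2|\beta|)$. Hence $|\Sigma|^2\ll K^2H^{-1}\log2H$, and \eqref{E:one} follows by partial summation.

Now, for $h\in(\Z/c_1\Z)^{r-1}$ and $x\in[-K',K']^{r-1}$, put
\[
F(h,x):=\sum_{K<|\nu|\le K'}\widehat{I_1}(\nu)\,e\left(\frac acP(\nu,h)+\beta P(\nu,x)\right).
\]
Up to a unimodular factor that does not depend on $x$, this equals $e(\beta P(0,x))\mathcal T(\theta_h+\beta l(x))$ for some real $\theta_h$. The trigonometric polynomial $\mathcal T$ has degree at most $K'$, and $|\beta|K'+|\beta|^{1/2}\ll H/K'$. Bernstein's inequality and \eqref{E:one} therefore give
\[
\partial_x^\alpha F\ll(H/K')^{\alpha_2+\dots+\alpha_r}H^{-\frac12}\log2H\qquad\left(\alpha\in\{0,1\}^{r-1}\right).
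\]
Applying Lemma \ref{L:avg} to each of $\nu_2,\dots,\nu_r$ bounds our piece by $H^{-1/2}(\log2H)^r\ll H^{-1/3}$.
\end{proof}

For $s\in\R_{\ge0}^r$ let $I_s:=\prod_j[0,s_j]$. For a periodic function $\psi$ on $\Z^r$ define
\[
W(w;\psi,s):=\lim_{K\to\infty}\sum_{|\nu|\le K}\psi(\nu)\widehat{I_s}(\nu)e(P(\nu)w).
\]

\begin{proposition}\label{P:W}
This limit exists for all $w\in\R$, and the partial sums are $\ll_\psi\prod_j(1+s_j)$. The function $W$ is tame in $w$. If $r=2$, $s_1,s_2\notin\Q$, and $w_0\in\Q$, then
\begin{equation}\label{E:jump}
W(w_0\pm0;\psi,s)-W(w_0;\psi,s)=\lambda_\pm\,\mathcal M,
\end{equation}
where $\mathcal M$ is the mean value of $\psi(\nu)e(P(\nu)w_0)$ on $\Z^2$, and $\lambda_\pm$ depend only on $P$.
\end{proposition}

\begin{proof}
The function $\psi$ is a linear combination of characters $e(\theta\cdot\nu)$ with $\theta\in\Q^r$, and such a character merely translates the box. After cutting $I_s$ into boxes with sides at most one, Proposition \ref{P:tail} applies. With $K=1$ it gives the bound.

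If $w$ is rational, then we may absorb $e(P(\nu)w)$ into $\psi$. For each character the sum is then a product of partial sums of convergent Fourier series in one variable. If $w$ is irrational, then $H(K,w)\to\infty$, so the limit exists. Moreover, if $c$ is a denominator of $w$, then $H(c,w')\ge c$ for all $w'$ near $w$. Thus, near $w$, the function $W$ is within $O(c^{-1/3})$ of a continuous function. This proves continuity at $w$.

For the one-sided limits we may assume that $w_0=0$ and $\psi(\nu)=e(\theta\cdot\nu)$. Fix $\Lambda\ge1$, put $K:=\Lambda|w|^{-1/2}$, and let $w\to0^\pm$. Eventually $H(K,w)=1+\Lambda^2$, so that
\begin{equation}\label{E:taylor}
W(w;\psi,s)=\sum_{n\ge0}\frac{(\pm2\pi i\Lambda^2)^n}{n!}\sum_{|\nu|\le K}\psi(\nu)\widehat{I_s}(\nu)P\left(\frac\nu K\right)^n+O\left(\Lambda^{-\frac23}\right).
\end{equation}
Each monomial of $P^n$ contributes a product of sums
\[
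A_{j,\alpha}:=\sum_{|\nu|\le K}e(\theta_j\nu)\widehat{[0,s_j]}(\nu)\left(\frac\nu K\right)^\alpha.
\]
These are bounded uniformly in $K$ and $\alpha$, and $A_{j,0}$ converges as $K\to\infty$. For $\alpha\ge1$, Riemann sums and partial summation give
\[
A_{j,\alpha}\longrightarrow\frac{\mathbf 1_\Z(\theta_j+s_j)-\mathbf 1_\Z(\theta_j)}{2\pi i}\int_{-1}^1x^{\alpha-1}\,dx.
\]
Hence the series in \eqref{E:taylor} has a limit as $w\to0^\pm$. Since $\Lambda$ is arbitrary, so does $W$.

Finally, let $r=2$ and $s_j\notin\Q$. The term $n=0$ tends to $W(0;\psi,s)$. For $n\ge1$ the two exponents of a monomial have the same parity. If they are even, then its contribution tends to zero. If they are odd, then the limit vanishes unless $\theta\in\Z^2$, and it does not depend on $s$. This proves \eqref{E:jump}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Put $\widehat f(m):=\int_{\R^r}f(x)e(B(x,m))\,dx$ and $\omega:=|L^*/L|^{1/2}e(\frac{r_+-r_-}8)$. To $m\in L^*$ we attach the vector $\nu$ with $\nu_j:=B(g_j,m)$. Conditionally convergent sums over $m$ are limits of sums over $|\nu|\le K$.

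\begin{lemma}\label{L:poisson}
Let $\gamma=\mat abcd\in\SL_2(\Z)$ with $c>0$. For every Schwartz function $f$,
\[
\sum_{n\in L^*}f\left(\frac nc\right)e\left(\frac acQ(n)\right)\ee_n=c^{\frac r2}\omega\,\rho(\gamma)\sum_{m\in L^*}\widehat f(m)e(Q(m)w_\gamma)\ee_m.
\]
If the $g_j$ lie in $L$, then this also holds for $f(\sum_jt_jg_j)=\prod_j\mathbf 1^*_{[0,s_j]}(t_j)$, where $s_j>0$ and the star gives weight $\frac12$ to the endpoints.
\end{lemma}

\begin{proof}
The factor $e(aQ(n)/c)$ depends only on $n$ modulo $cL$. By Poisson summation, the component of $\ee_\mu$ on the left is
\[
\sum_{m\in L^*}\widehat f(m)\sum_{n\in(\mu+L)/cL}e\left(\frac{aQ(n)-B(n,m)}c\right).
\]
For a box, Poisson summation follows from Dirichlet's theorem on Fourier series, applied in each $t_j$ and on each coset of $\sum_j\Z g_j$ in $L$. The lemma is now a consequence of Shintani's formula \cite[Proposition 1.1]{Br}, according to which the coefficient of $\ee_\mu$ in $\rho(\gamma)\ee_m$ is
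\[
\frac1{c^{r/2}\omega}\sum_{n\in(\mu+L)/cL}e\left(\frac{aQ(n)-B(n,m)+dQ(m)}c\right).\qedhere
\]
\end{proof}

For $z\in\HH$ define
\[
f_z(x):=\kappa(x)p(x)e\left(-\frac{Q(x)}z\right),\qquad G(z,w):=\omega\sum_{m\in L^*}\widehat{f_z}(m)e(Q(m)w)\ee_m.
\]

Suppose that $C$ is regular. Then $\nu\in\Z^r$, and $Q(m)=P(\nu):=\frac12\nu^TA^{-1}\nu$ with $A:=(B(g_i,g_j))_{i,j}$. The diagonal entries of $A^{-1}$ are the Gram determinants of the facets of $C$, divided by $\det A$. They are non-zero, so Section \ref{S:Weyl} applies to $P$.

Let $\phi_z(t):=p(x)e(-Q(x)/z)$ for $x=\sum_jt_jg_j$, and put $h_z:=(-1)^r\partial_1\cdots\partial_r\phi_z$. Since $Q>0$ on $C\setminus\{0\}$, these functions and their derivatives decay like Gaussians on $\R_{\ge0}^r$, locally uniformly in $z$. Therefore
\begin{equation}\label{E:boxes}
\phi_z(t)\prod_j\frac{1+\sgn t_j}2=\int_{\R_{\ge0}^r}\prod_j\mathbf 1^*_{[0,s_j]}(t_j)\,h_z(s)\,ds.
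\end{equation}
Define periodic functions on $\Z^r$ by
\[
\psi_\mu(\nu):=\omega\,|\det(g_1,\dots,g_r)|\left(\mathbf 1_{\mu+L}(m)+\sigma(-1)^\ell\,\mathbf 1_{-\mu+L}(m)\right),
\]
where $m\in\R^r$ corresponds to $\nu$. By \eqref{E:boxes}, Proposition \ref{P:W}, and dominated convergence, the series $G$ converges, and its components are
\begin{equation}\label{E:GW}
G_\mu(z,w)=\int_{\R_{\ge0}^r}W(w;\psi_\mu,s)\,h_z(s)\,ds.
\end{equation}
Hence $G$ is holomorphic in $z$. It is bounded and tame in $w$, locally uniformly in $z$. Integrating Lemma \ref{L:poisson} against $h_z$, for both $C$ and $-C$, we also find that
\begin{equation}\label{E:key}
\Theta\left(\frac ac-\frac1{c^2z}\right)=c^\ell\sum_{n\in L^*}f_z\left(\frac nc\right)e\left(\frac acQ(n)\right)\ee_n=c^k\rho(\gamma)G(z,w_\gamma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Set
\begin{equation}\label{E:hat}
\widehat\Theta(\tau,w):=(\tau-w)^{-k}G(\tau-w,w).
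\end{equation}
We have just shown (2). If $z=\tau-w_\gamma$, then $c\tau+d=cz$ and $\gamma\tau=a/c-1/(c^2z)$, so \eqref{E:key} gives (1). These two properties determine $\widehat\Theta$.

From $\rho(-I)\ee_\mu=i^{r_--r_+}\ee_{-\mu}$ and $\Theta_{-\mu}=\sigma(-1)^\ell\Theta_\mu$ we get $\Theta|(-I)=(-1)^\delta\Theta$. Let $M$ be as in (3), and let $w=w_\gamma$, where $\gamma$ has positive lower left entry. The lower left entry of $\gamma M^{-1}$ has the sign of $cw+d$, and $w_{\gamma M^{-1}}=Mw$. Thus
\[
\Theta|\gamma M^{-1}=\sgn(cw+d)^\delta\,\widehat\Theta(\,\cdot\,,Mw).
\]
Applying $M$ proves \eqref{E:law} for rational $w$. For irrational $w$ it follows by continuity.

Now let $r=2$ and $p=1$. Then $\int h_z=\phi_z(0)=1$, and all $\psi_\mu$ have the same mean value. By \eqref{E:jump} and \eqref{E:GW}, with $S:=\mat0{-1}10$,
\[
\widehat\Theta(\tau,0^+)=(\Theta|S)(\tau)+\frac{\lambda'}\tau\sum_\mu\ee_\mu
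\]
for a constant $\lambda'$. For $w<0$, \eqref{E:law} gives $\widehat\Theta(\,\cdot\,,w)=(-1)^\delta\,\widehat\Theta(\,\cdot\,,-1/w)|S$. Since $S^2=-I$, and since $\rho(S)^{-1}\sum_\mu\ee_\mu$ is a multiple of $\ee_0$, letting $w\to-\infty$ proves (4).
\end{proof}

\section{Proof of Theorem \ref{T:real}}\label{S:real}

For irrational cones we smooth $f_z$ and estimate the errors in mean square. Two standard facts are used repeatedly.

First, a binary form takes any given non-zero value $\ll X^\varepsilon$ times on the points of $L^*$ of length at most $X$. Its zeros lie on at most two lines. These lines meet $\pm C$ only at the origin, and they are not orthogonal to $g_1$ or $g_2$.

Second, the supremum of a holomorphic function on a compact set is bounded by its $L^2$-norm on a neighborhood of that set. Thus a mean square estimate that is locally uniform in $z$ remains true with a supremum over $z$ inside the mean. All suprema below are over a fixed compact subset of $\HH$.

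Let $\vartheta$ be a smooth function of integral one that is supported in the unit disc. Put $\vartheta_K(x):=K^2\vartheta(Kx)$ and
\[
G^K(z,w):=\omega\sum_{m\in L^*}\widehat{f_z}(m)\,\widehat\vartheta\left(\frac mK\right)e(Q(m)w)\ee_m.
\]
By \eqref{E:boxes}, $\widehat{f_z}(m)\ll(1+|\nu_1|)^{-1}(1+|\nu_2|)^{-1}$. Every unit square in the $\nu$-plane contains $O(1)$ lattice points. Hence, on a dyadic range $|m|\asymp X$, we have $\sum|\widehat{f_z}(m)|^2\ll X^{-1}$, and the zeros of $Q$ contribute $\ll X^{-1}$ to $\sum|\widehat{f_z}(m)|$. Also $K\partial_K\widehat\vartheta(m/K)\ll\min(|m|/K,K/|m|)$. Parseval's identity now gives
\[
\left(\int_0^1\sup_z\left\|K\partial_KG^K(z,w)\right\|^2dw\right)^{\frac12}\ll K^{-\frac12+\varepsilon}.
\]
The integrand has period one in $w$. Integrating against $dK/K$, we see that for almost every $w$ the functions $G^K(\,\cdot\,,w)$ converge locally uniformly as $K\to\infty$. Call the limit $G(\,\cdot\,,w)$.

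Next let $Y$ be a power of two and let $Y\le c<2Y$. Put $Z:=Y^{1/10}$ and $K:=c/Z$. Lemma \ref{L:poisson}, applied to the Schwartz function $f_z*\vartheta_K$, yields
\begin{equation}\label{E:err}
\Theta\left(\frac ac-\frac1{c^2z}\right)-c\,\rho(\gamma)G^K(z,w_\gamma)=E\left(c^2z,\frac ac\right),
\end{equation}
where
\[
E(\zeta,x):=\sum_{n\in L^*}b_\zeta(n)e(Q(n)x)\ee_n,\qquad b_\zeta:=f_\zeta-f_\zeta*\vartheta_{1/Z}.
\]
Let $\zeta/Y^2$ lie in a compact subset of $\HH$. For some $\alpha>0$ we have $b_\zeta(n)\ll e^{-\alpha|n|^2/Y^2}$, and we gain a factor $Z/Y$ unless $n$ is within distance $Z$ of the boundary of $\pm C$. Therefore $\sum_n|b_\zeta(n)|^2\ll YZ$. Only $O(Z)$ zeros of $Q$ lie in the support of $b_\zeta$, and the terms with $|n|>Y^{1+\varepsilon}$ are negligible. The large sieve inequality \cite[Theorem 7.7]{IK}, applied to each component, gives
\[
\sum_{Y\le c<2Y}\ \sum_{\substack{a\ (\mathrm{mod}\ c)\\(a,c)=1}}\sup_z\left\|E\left(c^2z,\frac ac\right)\right\|^2\ll Y^{3+\varepsilon}Z.
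\]
So the supremum of $\|E\|$ exceeds $Y^{0.9}$ for only $O(Y^{1.3+\varepsilon})$ fractions $a/c$ modulo one. Each of these determines $w_\gamma$ modulo one, and $w_\gamma$ is a convergent of $w$ only if $|w-w_\gamma|\le c^{-2}$. The affected $w$ have measure $\ll Y^{-0.7+\varepsilon}$ in $\R/\Z$. By the Borel--Cantelli lemma, for almost every $w$ the right side of \eqref{E:err} is $o(c)$ along the convergents of $w$.

Along these convergents we also have
\[
G^K(z,w_\gamma)-G^K(z,w)\ll c^{-2}K^2\log^2K\longrightarrow0.
\]
Hence $(\Theta|\gamma_j)(\tau)\to(\tau-w)^{-1}G(\tau-w,w)$ locally uniformly. Finally, every $M\in\SL_2(\Z)$ maps all but finitely many convergents of $w$ to convergents of $Mw$. The proof of \eqref{E:law} at rational points did not use regularity, and the identity passes to the limit.\qed

\section{Proof of Theorem \ref{T:radial} and Corollary \ref{C:laws}}\label{S:radial}

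\begin{proof}[Proof of Theorem \ref{T:radial}]
By \eqref{E:key} we have to expand $G(i/t,w)$ uniformly in $w$. Write $s=n+y$ with $n\in\N_0^r$ and $y\in[0,1)^r$. At integers, $\widehat{[0,s_j]}=n_j\widehat{[0,1]}+\widehat{[0,y_j]}$. For $\mathscr S\subseteq\{1,\dots,r\}$, let $y_{\mathscr S}$ be obtained from $y$ by replacing the coordinates in $\mathscr S$ by one. Then \eqref{E:GW} becomes
\begin{equation}\label{E:fold}
G_\mu(z,w)=\sum_{\mathscr S}\int_{[0,1]^r}W(w;\psi_\mu,y_{\mathscr S})\sum_{n\in\N_0^r}\Bigg(\prod_{j\in\mathscr S}n_j\Bigg)h_z(n+y)\,dy.
\end{equation}
The inner sum does not involve $w$, and $h_{i/t}(s)=t^{(r-\ell)/2}h_i(\sqrt t\,s)$. Write $n_j=(n_j+y_j)-y_j$ and apply the Euler--Maclaurin formula in each variable. This expands the inner sum in the powers $t^{j/2}$ with $j\ge-r-\ell$. The coefficients are polynomials in $y$, and the remainders are uniform in $y$.

Since $W$ is uniformly bounded in \eqref{E:fold}, we may integrate this expansion. Each component of $\Psi_j$ is then a finite sum of integrals of $W(w;\psi_\mu,y_{\mathscr S})$ against polynomials. It is bounded and tame by Proposition \ref{P:W} and dominated convergence.
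\end{proof}

\begin{proof}[Proof of Corollary \ref{C:laws}]
Theorem \ref{T:radial} gives $\Theta(a/c)=c^k\rho(\gamma)\Psi_0(w_\gamma)$, which implies (1).

For (2), choose $\gamma$ with $0\le d<c$. The lower left entry of $M\gamma$ is $c(c_0x+d_0)>0$, and $\rho(M\gamma)=\rho(M)\rho(\gamma)$. Thus the expression in (2) equals
\[
c^k\rho(\gamma)\big(\Psi_0(w_\gamma)-\Psi_0(w_{M\gamma})\big),\qquad\text{with}\quad w_\gamma-w_{M\gamma}\ll c^{-2}.
\]
It suffices to consider sequences along which $w_\gamma$ tends to some $w_0$. If $w_0$ is irrational, then $\Psi_0$ is continuous there. If $w_0$ is rational, then $|w_\gamma-w_0|\gg1/c$, so $w_\gamma$ and $w_{M\gamma}$ eventually lie on the same side of $w_0$. In both cases the difference of the two values of $\Psi_0$ tends to zero.

For (3), note that $\|\Psi_0\|$ has period one and is Riemann integrable. Weil's bound for Kloosterman sums and completion \cite[Chapters 11 and 12]{IK} show that the fractions $d/c$ with $ad\equiv1\pmod c$ become equidistributed modulo one as $a$ runs through the given interval.

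For (4), put $\widehat\Theta(\tau,\infty):=\Theta(\tau)$. By Theorem \ref{T:main}, $v^{k/2}\|\widehat\Theta(\tau,w)\|$ is an $\SL_2(\Z)$-invariant function on $\HH\times\mathbb P^1(\R)$, the unit tangent bundle of $\HH$. It is continuous almost everywhere. The points $(u+iv,\infty)$ form a closed horocycle, and these horocycles become equidistributed as $v\to0^+$ \cite{Sa}. The continuous mapping theorem finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:V}}\label{S:V}

Take $Q(x)=2(x_1^2+4x_1x_2+3x_2^2)$, the standard basis $g_1,g_2$, $p=1$, and $\sigma=1$. Then $L^*=\frac14\Z^2$, $Q(n/4)=R(n)$, $\omega=4$, and $k=\delta=1$. Define a linear form by $\mathcal L(\ee_{n/4}):=\frac12\chi(n_1n_2)$. By \eqref{E:Vm}, $\mathcal L(\Theta)=V_0$.

The vector attached to $n/4$ is $\nu=(n_1+2n_2,\,2n_1+3n_2)$. One checks that
\begin{equation}\label{E:dual}
\chi(\nu_1\nu_2)=-\chi(n_1n_2),\qquad P(\nu)=-R(\nu_2,-\nu_1).
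\end{equation}
Since $R(n)\in\Z$ for odd $n_1,n_2$, the form $\mathcal L$ is invariant under $\rho(\mat1101)$. Using $\sum_{j\ (\mathrm{mod}\ 4)}\chi(j)e(-jh/4)=-2i\chi(h)$, we also get
\[
\mathcal L\left(\rho(S)\ee_{n/4}\right)=\tfrac18(-2i)^2\chi(\nu_1\nu_2)=\mathcal L(\ee_{n/4}).
\]
So $\mathcal L$ is invariant under all of $\rho$, and $\mathcal L(\ee_0)=0$. By Theorem \ref{T:main}, $\widehat V:=\mathcal L(\widehat\Theta)$ has the stated transformation law and the stated limit as $w\to-\infty$.

By \eqref{E:dual}, $\mathcal L(G)$ is given by \eqref{E:GW} with $\psi(\nu)=-4\chi(\nu_1\nu_2)$. The reflection
\begin{equation}\label{E:refl}
(n_1,n_2)\longmapsto(-n_1-4n_2,\,n_2)
\end{equation}
preserves $R$ and changes the sign of $\chi(n_1n_2)$. Hence the mean value $\mathcal M$ in \eqref{E:jump} vanishes for every $w_0\in\Q$, and $\widehat V$ is continuous.

Next, $\psi$ vanishes on the coordinate axes, so only $\mathscr S=\emptyset$ contributes to \eqref{E:fold}. As $t\to0^+$, the Riemann sums $\sum_nh_{i/t}(n+y)$ tend to $\int h_i=1$, uniformly in $y$. For integers $h\ne0$ we have $\int_0^1\widehat{[0,y]}(h)\,dy=-1/(2\pi ih)$. Therefore
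\[
\lim_{t\to0^+}\mathcal L\big(G(i/t,w)\big)=\int_{[0,1]^2}W(w;\psi,y)\,dy=\Psi(-w).
\]
This function is continuous by Proposition \ref{P:W}, again because $\mathcal M=0$. Now \eqref{E:key} gives $V_0(a/c)=c\,\Psi(d/c)$. This proves (1) and (2) for $m=0$.

For general $m$, the difference $V_0-(-1)^mV_m$ is a signed sum of the $m$ partial theta series $\sum_{n>0}\chi(n)q^{R(n_1,n)}$ with $n_1$ odd and $0<n_1<2m$. For any odd $n_1$, the bilateral sum is
\[
q^{-\frac{n_1^2}{24}}\sum_{n\in\Z}\chi(n)q^{\frac{(3n+2n_1)^2}{24}}.
\]
This is zero if $3\mid n_1$, and $\pm q^{-n_1^2/24}\eta(\tau)$ otherwise. It stays bounded as $\tau$ tends vertically to $a/c$. Hence the sequence $\chi(n)e(aR(n_1,n)/c)$, which has period $4c$, has mean zero. Its finite Fourier coefficients are normalized Gauss sums of size $\ll c^{-1/2}$. Its partial sums are therefore periodic and $\ll\sqrt c\log2c$.

By partial summation, each of the partial theta series has a radial limit of size $\ll\sqrt c\log2c$ at $a/c$. The same bound holds at $a/c-1/(c^2z)$, locally uniformly in $z$. This gives (1) and (2) for all $m$.

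Finally, $\chi(n_1n_2)e(aR(n)/c)$ has mean zero in $n_2$, as just shown, and in $n_1$, by \eqref{E:refl}. So the rectangular partial sums of \eqref{E:Vm} at $\tau=a/c$ are periodic. By partial summation, $V_m(a/c)$ is their average over a period. It is thus a polynomial in $e(a/c)$ whose coefficients are rational and depend only on $m$ and $c$. In particular, it is a Galois conjugate of $V_m(1/c)$. By (2), $V_m(1/c)\sim(-1)^m\Psi(0)\,c=(-1)^mc/4$, and (3) follows.\qed

\section{Further questions}\label{S:end}

For false theta functions the auxiliary variable ranges over a half-plane. In the present setting the boundary data need not extend to either side. For example, the coefficients of $e(x)$ and $e(-x)$ in $\Psi$ are $12/(5\pi^2)$ and $-4/(105\pi^2)$. Hence $\Psi$ is not the boundary value of a bounded holomorphic function on the upper or on the lower half-plane.

Our results leave two problems open. The first is to find the exceptional set in Theorem \ref{T:real}, and to decide whether that theorem holds for $r\ge3$. The proof given here depends on the small representation numbers of binary forms. The second concerns rational cones of rank at least three with a degenerate facet. For these a square is missing from $P$, so \eqref{E:one} is not available, and we do not know whether the translates of $\Theta$ still converge.

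\begin{thebibliography}{99}

\bibitem{ADH} G. Andrews, F. Dyson, and D. Hickerson, \emph{Partitions and indefinite quadratic forms}, Invent. Math. \textbf{91} (1988), 391--407.

\bibitem{AO} G. Arkhipov and K. Oskolkov, \emph{On a special trigonometric series and its applications}, Mat. Sb. \textbf{134} (1987), 147--157.

\bibitem{BD} S. Bettin and S. Drappeau, \emph{On quantum modular forms of non-zero weights}, arXiv preprint (2022).

\bibitem{BCN} K. Bringmann, W. Craig, and C. Nazaroglu, \emph{Precision asymptotics for partitions featuring false-indefinite theta functions}, arXiv:2409.17818.

\bibitem{BJMR} K. Bringmann, C. Jennings-Shaffer, K. Mahlburg, and R. Rhoades, \emph{Peak positions of strongly unimodal sequences}, arXiv:1806.03217.

\bibitem{BKMN} K. Bringmann, J. Kaszian, A. Milas, and C. Nazaroglu, \emph{Higher depth false modular forms}, Commun. Contemp. Math. \textbf{25} (2023).

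\bibitem{BN1} K. Bringmann and C. Nazaroglu, \emph{A framework for modular properties of false theta functions}, arXiv:1904.05377.

\bibitem{BN2} K. Bringmann and C. Nazaroglu, \emph{Quantum modular forms from real quadratic double sums}, arXiv:2205.02643.

\bibitem{Br} J. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. \textbf{1780}, Springer, 2002.

\bibitem{Co} H. Cohen, \emph{$q$-identities for Maass waveforms}, Invent. Math. \textbf{91} (1988), 409--422.

\bibitem{DM} E. Demirci Akarsu and J. Marklof, \emph{The value distribution of incomplete Gauss sums}, Mathematika \textbf{59} (2013), 381--398.

\bibitem{Ga} M. Garaev, \emph{On a multiple trigonometric series}, Acta Arith. \textbf{102} (2002), 183--187.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

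\bibitem{KS} J. Kim and H. Song, \emph{Discrete double Hilbert transforms along polynomial surfaces}, arXiv preprint.

\bibitem{Ma} J. Marklof, \emph{Limit theorems for theta sums}, Duke Math. J. \textbf{97} (1999), 127--153.

\bibitem{Mu} Y. Murakami, \emph{A framework for proving quantum modularity: Application to Witten's asymptotic expansion conjecture}, arXiv:2508.21710.

\bibitem{Os} K. Oskolkov, \emph{A class of I. M. Vinogradov's series and its applications in harmonic analysis}, in: Progress in approximation theory, Springer, 1992, 353--402.

\bibitem{Sa} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34} (1981), 719--739.

\bibitem{Za} D. Zagier, \emph{Quantum modular forms}, in: Quanta of maths, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010, 659--675.

\bibitem{Zw1} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

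\bibitem{Zw2} S. Zwegers, \emph{Mock Maass theta functions}, Q. J. Math. \textbf{63} (2012), 753--770.

\end{thebibliography}
\end{document}
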